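\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ud}{\underline{d}}
\newcommand{\us}{\underline{s}}
\newcommand{\uz}{\underline{z}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\nzprod}{\mathop{\widetilde{\prod}}\limits}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\NHilb}{NHilb}
\DeclareMathOperator{\naNHilb}{naNHilb}
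\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title[Virtual formulas on nested Hilbert schemes]{Short proofs of the virtual localization and residue formulas on nested Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erczi and Minddal defined a virtual class on the nested Hilbert scheme of points on $\A^n$ by embedding it in a moduli space of non-associative algebras. They expressed this class as a sum over admissible nested partitions, and virtual integrals over the nilpotently filtered locus as one iterated residue. We give short, self-contained proofs of both formulas, for all $n$ and all dimension vectors. The first is read off from an atlas of affine spaces with linear torus action. The second follows from unique factorization of non-associative monomials and the push-forward formula for a projective bundle. It needs no partial resolution, localization or residue vanishing theorem. For partial flags the residue formula requires a factor $1/(d_1!\cdots d_r!)$, which is missing from the original statement.
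\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Hilbert scheme of points on a smooth surface is smooth \cite{Fogarty}, but smoothness is usually lost in higher dimension and for chains of subschemes. One can still do intersection theory on such a space if it is the zero scheme of a section of a vector bundle on a smooth space, because it then carries a virtual fundamental class \cite{BF}. A natural way to find the smooth space is to omit an axiom of the coordinate ring. Omitting commutativity leads to the non-commutative Hilbert scheme (see \cite{Reineke}, and \cite{Minddal} for its nested version). Kazarian \cite{Kazarian} omitted associativity instead, working with filtered nilpotent algebras.

\subsection*{The non-associative model.}
B\'erczi and Minddal \cite{BM} extended Kazarian's construction to the entire nested Hilbert scheme of $\A^n$ and obtained a torus equivariant virtual class on it. Their two main theorems compute with this class. The first writes it as a sum over certain fixed points, called admissible. The second evaluates all tautological virtual integrals over the nilpotently filtered locus by a single iterated residue. For full flags this locus is the punctual nested Hilbert scheme. The purpose of this paper is to give simpler proofs of both theorems.

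\subsection*{Earlier approaches to residue formulas.}
The proof of the residue formula in \cite{BM} follows the method of B\'erczi--Szenes \cite{BS}. One builds a partial resolution over a flag variety, localizes on the base and on a fiber, and turns the result into a sum of iterated residues. A vanishing theorem removes all terms but one. This requires $n$ to be large, so a comparison of virtual classes along $\A^n\subset\A^N$ is needed for the remaining cases.

For Thom polynomials, Kazarian \cite{Kazarian} had already shown that the method of \cite{BS} can be replaced by Gysin maps along a tower of Grassmann bundles. B\'erczi \cite{Berczi} also integrates over Kazarian's tower. The tower relevant to the virtual class is constructed in \cite[\S4]{BM}, following Kazarian, but the residue formula is not derived from it there.

\subsection*{Ideals in the free algebra.}
We adopt Kazarian's strategy of pushing forward, and shorten it by working with ideals of the free algebra rather than with multiplication tables. If $\fm$ is the augmentation ideal and $V$ is the span of the variables, then freeness means that $\fm=V\oplus\Sym^2\fm$. For every ideal $I\subset\fm$ this gives
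\[
\fm/\fm I=V\oplus\Sym^2(\fm/I).
\]
This identity replaces the stability lemma and the extension argument used to build the tower in \cite{BM}, and it also supplies the denominator of the residue formula. We then push forward along one projective bundle at a time, as Darondeau and Pragacz \cite{DP} do for flag bundles. Each step is one residue, and the size of $n$ plays no role.

For the localization formula we cover the ambient space by affine spaces on which the torus acts linearly. These are non-associative, nested analogues of the charts of Van den Bergh and Reineke \cite[\S3]{Reineke}. They give representability, smoothness and the tangent weights together, so the quotient stack of \cite{BM} is not needed. The remaining steps, namely virtual localization \cite{GP} and a count of zero weights, follow \cite[\S5]{BM}, and we include their proofs.

We take the definitions from \cite{BM} but use none of its results. The external inputs are basic intersection theory \cite{Fulton} in its equivariant form and, for the first theorem only, the localization theorem for smooth varieties.

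\subsection*{Outline of the paper.}
Section~\ref{sec:results} states the two theorems, and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:construction} constructs the charts and Section~\ref{sec:punctual} the tower. The localization formula is proved in Section~\ref{sec:localization} and the residue formula in Section~\ref{sec:residue}. A reader interested only in the residue formula can skip Lemma~\ref{lem:GP}, \S\ref{sub:charts} and Section~\ref{sec:localization}.

\section{The results}\label{sec:results}

Fix $n\geq0$ and $\ud=(d_0,\dots,d_r)\in\Z_{\geq0}^{r+1}$. Put $D_p=d_0+\dots+d_{p-1}$ and $d=D_{r+1}$, and let $w(m)=p$ for $D_p\leq m<D_{p+1}$. We call the level sets of $w$ \emph{blocks}. Throughout, indices run over the ranges
\[
1\leq a\leq n,\qquad 1\leq i,j,k,l\leq d-1,\qquad 0\leq m\leq d-1,
\]
subject to any further conditions displayed. We set
\[
\mathsf A=\{(i,j,k,m)\mid i<k,\ w(j)\leq w(m),\ w(k)\leq w(m)\}.
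\]
The torus is $T=(\C^*)^n$, and $A_T^*(\mathrm{pt})=\Z[\us]=\Z[s_1,\dots,s_n]$, where the $s_a$ are the weights of $\C^n$.

\subsection*{The moduli spaces.}
Let $F=\C\{x_1,\dots,x_n\}_c$ be the free unital commutative algebra in which associativity is not imposed, and let $\fm$ be the ideal generated by the variables. The space $X=\naNHilb^{\ud}(\A^n)$ parametrizes chains of ideals
\[
F=I_0\supset I_1\supset\dots\supset I_{r+1},\qquad \dim I_p/I_{p+1}=d_p.
\]
If $d_0=1$, its punctual locus $Y=\naNHilb_0^{\ud}(\A^n)$ is defined by $I_1=\fm$ and $\fm I_p\subset I_{p+1}$ for $1\leq p\leq r$. The associator of $F/I_{r+1}$ is a section of a vector bundle $\cE$, defined in \S\ref{sub:def}. Its zero schemes on $X$ and on $Y$ are
\[
Z=\NHilb^{\ud}(\A^n)\qquad\text{and}\qquad Z_0=\NHilb^{\ud}_{\text{nil-fil}}(\A^n),
\]
the nested Hilbert scheme and its nilpotently filtered locus. We will see that $X$ and $Y$ are smooth. The virtual classes of \cite{BM} are the localized Euler classes $[Z]^{\vir}=0^!_{\cE}[X]$ and $[Z_0]^{\vir}=0^!_{\cE}[Y]$.

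\subsection*{The localization formula.}
A \emph{partition} is a finite subset of $\Z^n_{\geq0}$ that is closed under decreasing coordinates. The fixed points of $Z$ are the chains of monomial ideals. We identify them with the nested partitions $\lambda_\bullet=(\lambda_1\subset\dots\subset\lambda_{r+1})$, where $\lambda_p$ consists of the $D_p$ exponents of the monomials outside the $p$th ideal. For each $\lambda_\bullet$ choose an enumeration with $\lambda_p=\{\bu_0,\dots,\bu_{D_p-1}\}$ and $\bu_0=0$.

Let $e_1,\dots,e_n$ be the unit vectors. We call $\lambda_\bullet$ \emph{admissible} if each element of $\lambda_{r+1}$ has the form $\alpha e_a$ with $\alpha\leq4$, or $\alpha e_a+\beta e_b$ with $\alpha+\beta\leq3$. In a coordinate plane these vectors form the Young diagram $(5,3,2,1,1)$ drawn in \cite{BM}. For $\bu\in\Z^n$ write $\bu(\us)=\sum_a u_as_a$. The symbol $\widetilde\prod$ denotes a product from which the zero factors are omitted.

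\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{thm:A}
In $A_*^T(Z)$ with the non-zero linear forms in $\us$ inverted,
\[
[Z]^{\vir}=\sum_{\lambda_\bullet\ \mathrm{admissible}}
\frac{\displaystyle\nzprod_{\mathsf A}(\bu_i+\bu_j+\bu_k-\bu_m)(\us)\ \nzprod_{w(k)\leq w(m)}(\bu_k-\bu_m)(\us)}
{\displaystyle\nzprod_{a,m}(e_a-\bu_m)(\us)\ \nzprod_{\substack{i\leq j\\ w(j)\leq w(m)}}(\bu_i+\bu_j-\bu_m)(\us)}\ [\lambda_\bullet].
\]
\end{theorem}

\subsection*{The iterated residue formula.}
Let $d_0=1$. For $1\leq p\leq r$, let $-\eta_l$, with $w(l)=p$, be the Chern roots of the bundle with fibers $I_p/I_{p+1}$. The tautological bundle $\oo_{\A^n}^{[\ud]}$ then has Chern roots $0,-\eta_1,\dots,-\eta_{d-1}$. Write $\uz=(z_1,\dots,z_{d-1})$ and
\[
\Res_{\uz=\infty}=\Res_{z_1=\infty}\cdots\Res_{z_{d-1}=\infty}.
\]
This operation takes $(-1)^{d-1}$ times the coefficient of $(z_1\cdots z_{d-1})^{-1}$ in the expansion for $\us\ll z_1\ll\dots\ll z_{d-1}$.

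\begin{theorem}[{cf.\ \cite[Theorem 1.2]{BM}}]\label{thm:B}
Let $d_0=1$, and let $P\in\Z[\us][\uz]$ be symmetric in the variables of each block. Then $\int_{[Z_0]^{\vir}}P(\eta_1,\dots,\eta_{d-1})$ equals
\[
\frac1{d_1!\cdots d_r!}\Res_{\uz=\infty}
\frac{\displaystyle P(\uz)\prod_{k\neq l}(z_k-z_l)\prod_{\mathsf A}(z_i+z_j+z_k-z_m)\,d\uz}
{\displaystyle\prod_{w(l)<w(k)}(z_k-z_l)\prod_{a,l}(s_a-z_l)\prod_{\substack{i\leq j\\ w(j)<w(l)}}(z_i+z_j-z_l)}.
\]
\end{theorem}

Since $d_0=1$, the value $m=0$ does not occur in $\mathsf A$. The integrands in \cite{BM} are the polynomials in the Chern classes of $W\otimes\oo_{\A^n}^{[\ud]}$, for a $T$-representation $W$. They are symmetric in all the $\eta_l$, so the theorem covers them.

\begin{remark}\label{rem:factor}
The statement printed in \cite{BM} needs two corrections. First, it describes the residue as the coefficient of $z_1\cdots z_{d-1}$. The residue at infinity defined above is the one used in its proof. Second, it omits the factor $1/(d_1!\cdots d_r!)$. This factor equals $1$ for full flags, but Example~\ref{ex:factor} shows that the general formula is false without it. It is lost in \cite[\S6.4]{BM}, where a sum over ordered tuples of indices is identified with a sum over cosets.
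\end{remark}

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Chow groups and characteristic classes are $T$-equivariant, $e^T$ is the Euler class, and all sheaves of modules are quasi-coherent. An entry $d_p=0$ only repeats an ideal, and deleting it changes neither side of either theorem. The case $d=0$ is trivial. We therefore assume that all $d_p\geq1$.

\subsection{The free algebra}
A non-associative monomial is defined recursively as either a variable or an unordered pair of (possibly equal) monomials. The monomials form a basis of $\fm$, the product of two monomials is their pair, and $F=\C\oplus\fm$. Put $V=\Span(x_1,\dots,x_n)$. Inclusion and multiplication then define an isomorphism
\begin{equation}\label{eq:free}
V\oplus\Sym^2\fm\xrightarrow{\ \sim\ }\fm,
\end{equation}
because they send a basis bijectively to a basis. For a scheme $S$ we write $F_S=F\otimes\oo_S$, and similarly $\fm_S$ and $V_S$.

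\subsection{Virtual classes of zero schemes}
Let $M$ be a smooth separated $T$-scheme of finite type and pure dimension. Let $N\subset M$ be the zero scheme of an invariant section of an equivariant vector bundle $E$. Its virtual class is $[N]^{\vir}=0_E^![M]$, and the push-forward of this class to $M$ is $e^T(E)\cap[M]$ \cite[Proposition 14.1]{Fulton}.

The localization theorem \cite{Brion,EG} states that, after inverting the non-zero linear forms in $\us$,
\begin{equation}\label{eq:localization}
[M]=\sum_C\iota_{C*}\frac{[C]}{e^T(\nu_C)}.
\end{equation}
Here $\iota_C\colon C\to M$ runs over the components of the smooth scheme $M^T$, and $\nu_C$ is the normal bundle. The next lemma and its proof are the basic case of \cite[\S1]{GP}. Superscripts $\fix$ and $\mov$ denote the parts of zero and non-zero weight.

\begin{lemma}\label{lem:GP}
If $N\cap M^T$ is finite and reduced, then
\[
[N]^{\vir}=\sum_y\frac{e^T(E_y^{\mov})}{e^T((T_yM)^{\mov})}\,[y],
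\]
where $y$ runs over the fixed points of $N$ with $\dim E_y^{\fix}=\dim(T_yM)^{\fix}$.
\end{lemma}

\begin{proof}
Apply $0_E^!$ to \eqref{eq:localization}; it commutes with proper push-forward and with Chern classes. On $C$ the section takes values in $E^{\fix}$, so the excess intersection formula \cite[Theorem 6.3]{Fulton} gives $0_E^![C]=e^T(E^{\mov})\cap0^!_{E^{\fix}}[C]$. As $T$ acts trivially on $C$ and $E^{\fix}$, the class $0^!_{E^{\fix}}[C]$ is an ordinary cycle class of dimension $\dim C-\operatorname{rk}E^{\fix}$ on the finite scheme $N\cap C$. It vanishes unless this dimension is zero. In that case the section is regular and the class is $[N\cap C]$.
\end{proof}

\subsection{Projective bundles}
For a vector bundle $\cK$ on a smooth $T$-scheme $B$, put
\[
c_{\cK}(z)=\prod_\kappa(\kappa-z),
\]
where $\kappa$ runs over the Chern roots of $\cK^\vee$. This polynomial is multiplicative in exact sequences and is invertible as a Laurent series in $z^{-1}$. The residue at infinity of such a series is minus its coefficient of $z^{-1}$.

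\begin{lemma}\label{lem:proj}
Let $\pi\colon\PP(\cK)\to B$ be the bundle of rank one quotients of $\cK$, with universal quotient $\cL$, and let $\eta=-c_1(\cL)$. For every $G\in A_T^*(B)[z]$,
\[
\pi_*G(\eta)=\Res_{z=\infty}\frac{G(z)\,dz}{c_{\cK}(z)}.
\]
\end{lemma}

\begin{proof}
If $B$ is empty or $\cK=0$, both sides vanish. Otherwise, the definition of Segre and Chern classes \cite[\S\S3.1--3.2]{Fulton} gives $\sum_{b\geq0}\pi_*((-\eta)^b)=c(\cK^\vee)^{-1}$. The $b$th term has degree $b+1-\operatorname{rk}\cK$. Homogenizing with the variable $-z$, we get $\sum_b\pi_*(\eta^b)z^{-b-1}=-1/c_{\cK}(z)$. This is the claim for $G=z^b$, and the projection formula gives the general case.
\end{proof}

\section{Construction of the ambient space}\label{sec:construction}

In this section we recall the moduli functor and the associativity bundle from \cite{BM}. We then represent the functor by gluing affine spaces.

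\subsection{The functor and the associator}\label{sub:def}

\begin{defi}
An $S$-point of $X$ is a chain of ideals $F_S=\cI_0\supset\dots\supset\cI_{r+1}$ such that $\cI_p/\cI_{p+1}$ is locally free of rank $d_p$. We put $\cV_p=\cI_p/\cI_{r+1}$. A basis $v_0,\dots,v_{d-1}$ of $\cV_0$ is \emph{adapted} if $v_0=1$ and $\cV_p=\Span(v_m\mid w(m)\geq p)$ for all $p$.
\end{defi}

Equivalently, a point is an isomorphism class of unital commutative algebras $\cV_0$, not necessarily associative, with such a flag of ideals and with $n$ generators. We denote the generators again by $x_a$. Adapted bases exist locally, because $1$ vanishes nowhere in $\cV_0/\cV_1$.

\begin{defi}
The \emph{associativity bundle} $\cE$ is the sheaf of trilinear maps $\phi\colon\cV_0\times\cV_0\times\cV_0\to\cV_0$ that vanish when an argument is $1$, are alternating in the first and third arguments, and take values in $\cV_p$ when an argument lies in $\cV_p$.
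\end{defi}

In an adapted basis, the coefficients of $v_m$ in $\phi(v_i,v_j,v_k)$ for $(i,j,k,m)\in\mathsf A$ are free coordinates on $\cE$. The associator $(u,v,v')\mapsto(uv)v'-u(vv')$ is a section of $\cE$. It vanishes exactly when $\cV_0$ is a quotient of the polynomial algebra $\oo_S[x_1,\dots,x_n]$, so its zero scheme is $Z$.

An element $t\in T$ acts by keeping the filtered algebra $\cV_\bullet$ and replacing each generator $x_a$ by $t_ax_a$. This makes $\cV_\bullet$ and $\cE$ equivariant and the associator invariant. The map $F\otimes\oo\to\cV_0$ is equivariant when $x_a\in V$ is given weight $-s_a$.

\subsection{Affine charts}\label{sub:charts}
We choose a basis by starting from $1$ and repeatedly adjoining either a generator or a product of two earlier vectors. To record the choices we use the \emph{symbols} $x_a$ and $y_iy_j$, where $i\leq j$. Put $w(x_a)=0$ and $w(y_iy_j)=w(j)$. The \emph{value} $g(v)\in\cV_0$ of a symbol $g$ is $x_a$ or $v_iv_j$, respectively.

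\begin{defi}
A \emph{generating sequence} is a sequence $\gamma=(\gamma_1,\dots,\gamma_{d-1})$ of distinct symbols in which $\gamma_k$ involves no $y_i$ with $i\geq k$. An adapted basis is \emph{$\gamma$-normal} if
\begin{equation}\label{eq:normal}
\gamma_k(v)-v_k\in\Span(v_m\mid w(m)<w(k))\qquad\text{for all }k.
\end{equation}
\end{defi}

\begin{lemma}\label{lem:cover}
An $S$-point has at most one $\gamma$-normal basis. The points that have one form an open subfunctor $X_\gamma$, and these subfunctors cover $X$.
\end{lemma}

\begin{proof}
Start with $v_0=1$. Suppose that $v_0,\dots,v_{k-1}$ have been found, that $v_m\in\cV_{w(m)}$, and that their classes in $\bigoplus_p\cV_p/\cV_{p+1}$ are independent in every fiber. For $p=w(k)$ we then have
\[
\cV_0=\Span(v_m\mid w(m)<p)\oplus\cV_p,
\]
and \eqref{eq:normal} forces $v_k$ to be the second component of $\gamma_k(v)$. Independence of its class from the earlier ones is an open condition on $S$. This proves the first two claims.

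For the third, take a point over a field and choose the symbols along with the vectors. At step $k$ the subspace $U=\Span(v_0,\dots,v_{k-1})+\cV_{p+1}$ has codimension $D_{p+1}-k>0$. Suppose it contained every $x_a$ and every $v_iv_j$ with $i,j<k$. Since $\cV_{p+1}$ is an ideal, $U$ would be a proper unital subalgebra containing the generators, which is impossible. So one of these elements lies outside $U$, and we take its symbol as $\gamma_k$. The earlier symbols have values in $U$, so $\gamma_k$ is new. Finally $v_k\notin U$, which is the required independence.
\end{proof}

On $X_\gamma$ we expand the value of each symbol in the normal basis:
\begin{equation}\label{eq:constants}
g(v)=\sum_{m:\ w(g)\leq w(m)}c_g^m\,v_m.
\end{equation}
We call $c_{\gamma_k}^m$ \emph{frozen} if $w(k)\leq w(m)$. All frozen coefficients occur in \eqref{eq:constants}, because $w(\gamma_k)\leq w(k)$.

\begin{prop}\label{prop:chart}
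The functor $X_\gamma$ is the affine space whose coordinates are the non-frozen coefficients in \eqref{eq:constants}. Consequently $X$ is a smooth separated scheme of finite type and pure dimension.
\end{prop}

\begin{proof}
Condition \eqref{eq:normal} says that each frozen coefficient $c_{\gamma_k}^m$ equals $\delta_{km}$. Conversely, give the frozen coefficients these values, and give the others arbitrary values in $\oo(S)$. Then \eqref{eq:constants} defines a commutative product with unit $v_0$ on $\bigoplus_m\oo_Sv_m$, together with elements $x_a$. There is no further axiom to check. The submodules $\Span(v_m\mid w(m)\geq p)$ are ideals. By \eqref{eq:normal} and induction on $k$, each $v_k$ lies in the unital subalgebra generated by the $x_a$. We obtain a point of $X_\gamma(S)$, and the two constructions are mutually inverse.

The Zariski sheaf $X$ is thus covered by finitely many affine spaces of the same dimension. It is separated because two $S$-points $\cI_\bullet$ and $\cI'_\bullet$ agree exactly on the closed subscheme where the maps from $\cI_p$ to the vector bundles $F_S/\cI'_p$ vanish.
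\end{proof}

\section{The punctual locus}\label{sec:punctual}

In this section $d_0=1$, and $Y\subset X$ is the subfunctor defined by $\cI_1=\fm_S$ and $\fm\cI_p\subset\cI_{p+1}$ for $1\leq p\leq r$. Here $\fm\cI$ is the image of the multiplication map $\fm_S\otimes\cI\to\fm_S$. We derive the structure of $Y$ from \eqref{eq:free}.

\subsection{An exact sequence}

\begin{lemma}\label{lem:key}
Let $\fm\cI\subset\cJ\subset\cI\subset\fm_S$ be submodules such that $\fm_S/\cI$ and $\fm_S/\cJ$ are locally free of finite rank. There is a natural exact sequence
\[
0\to\cJ/\fm\cI\to V_S\oplus\Sym^2(\fm_S/\cI)\to\fm_S/\cJ\to0.
\]
In particular, $\cJ/\fm\cI$ is a vector bundle whose formation commutes with base change.
\end{lemma}

\begin{proof}
Under \eqref{eq:free}, the submodule $\fm\cI$ corresponds to the image of $\fm_S\otimes\cI$ in $\Sym^2\fm_S$. This image is the kernel of $\Sym^2\fm_S\to\Sym^2(\fm_S/\cI)$. So the middle term is $\fm_S/\fm\cI$, which gives the sequence. The last assertion holds for the kernel of any surjection of vector bundles.
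\end{proof}

\begin{corollary}\label{cor:Y}
The functor $Y$ is a smooth projective variety, possibly empty.
\end{corollary}

\begin{proof}
Every submodule between $\fm\cI_p$ and $\cI_p$ is an ideal. Given $\cI_1,\dots,\cI_p$, choosing $\cI_{p+1}$ therefore means choosing a locally free quotient of rank $d_p$ of the vector bundle $\cI_p/\fm\cI_p$. So $Y$ is a tower of Grassmann bundles over a point.
\end{proof}

\subsection{A tower of projective bundles}
Let $\rho\colon\widetilde Y\to Y$ be the fiber product of the complete flag bundles of $\cI_p/\cI_{p+1}$ for $1\leq p\leq r$. Its $S$-points are the chains of submodules $\fm_S=\cJ_1\supset\dots\supset\cJ_d$ such that, for each $l$,
\begin{equation}\label{eq:step}
\cL_l:=\cJ_l/\cJ_{l+1}\ \text{is a line bundle}\qquad\text{and}\qquad\fm\cI_{w(l)}\subset\cJ_{l+1}.
\end{equation}
Here $\cI_p$ stands for $\cJ_{D_p}$. The classes $\eta_l=-c_1(\cL_l)$ realize the Chern roots introduced in Section~\ref{sec:results}.

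Let $Y_l$ be the functor of shorter chains $\fm_S=\cJ_1\supset\dots\supset\cJ_l$ that satisfy \eqref{eq:step} for the indices less than $l$, and put $Y_d=\widetilde Y$. Note that $Y_1$ is a point.

\begin{prop}\label{prop:tower}
We have $Y_{l+1}=\PP(\cK_l)$, with universal quotient $\cL_l$, where $\cK_l$ is an equivariant vector bundle on $Y_l$ satisfying
\[
c_{\cK_l}(z)\prod_{i<l}(\eta_i-z)=\prod_a(s_a-z)\prod_{\substack{i\leq j\\ w(j)<w(l)}}(\eta_i+\eta_j-z).
\]
\end{prop}

\begin{proof}
Put $p=w(l)$. Since $D_p\leq l$, the submodule $\cI_p$ is defined on $Y_l$ and contains $\cJ_l$. We also have $\fm\cI_p\subset\cJ_l$: this is clear for $l=1$, and otherwise $\fm\cI_p\subset\fm\cI_{w(l-1)}\subset\cJ_l$. So Lemma~\ref{lem:key} applies to $\cK_l=\cJ_l/\fm\cI_p$. By \eqref{eq:step}, choosing $\cJ_{l+1}$ means choosing a rank one quotient of $\cK_l$.

The bundle $\fm/\cJ_l$ is filtered by the $\cL_i$ with $i<l$, and $\fm/\cI_p$ is filtered by those with $w(i)<p$. The stated identity is therefore the Whitney formula for the sequence in Lemma~\ref{lem:key}.
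\end{proof}

\section{Virtual localization}\label{sec:localization}

In this section $\ud$ is arbitrary again. We compute the terms of Lemma~\ref{lem:GP} in a chart around each fixed point.

\subsection{The chart at a fixed point}

\begin{setup}
Let $\lambda_\bullet$ be a nested partition. Its term in Theorem~\ref{thm:A} is unchanged if the non-zero $\bu_k$ are permuted within blocks. We may therefore order each block by increasing coordinate sum $|\bu|$. Then $\bu_i+\bu_j=\bu_k$ implies $i,j<k$.

Put $\deg x_a=e_a$ and $\deg y_iy_j=\bu_i+\bu_j$. For each $k$ choose a symbol $\gamma_k$ of degree $\bu_k$; one exists because $\lambda_{r+1}$ is a partition. Then $\gamma$ is a generating sequence, and the monomials $x^{\bu_m}$ form a $\gamma$-normal basis at $\lambda_\bullet$. Hence $\lambda_\bullet\in X_\gamma$.
\end{setup}

\begin{lemma}\label{lem:weights}
An element $t\in T$ acts on $X_\gamma$ by multiplying $c_g^m$ by $t^{\deg g-\bu_m}$. The characters of the tangent space and of the fiber of $\cE$ at $\lambda_\bullet$ are
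\begin{align*}
T_{\lambda_\bullet}X&=\sum_{a,m}t^{e_a-\bu_m}+\sum_{\substack{i\leq j\\ w(j)\leq w(m)}}t^{\bu_i+\bu_j-\bu_m}-\sum_{w(k)\leq w(m)}t^{\bu_k-\bu_m},\\
\cE_{\lambda_\bullet}&=\sum_{\mathsf A}t^{\bu_i+\bu_j+\bu_k-\bu_m}.
\end{align*}
\end{lemma}

\begin{proof}
Replacing $x_a$ by $t_ax_a$ and $v_m$ by $t^{\bu_m}v_m$ multiplies $g(v)$ by $t^{\deg g}$ and preserves \eqref{eq:normal}. So $(t^{\bu_m}v_m)$ is the normal basis of the translated point. This gives the action on the $c_g^m$ and on the coordinates of $\cE$. The tangent character follows from Proposition~\ref{prop:chart}; its last sum removes the frozen coefficients.
\end{proof}

\begin{lemma}\label{lem:reduced}
The scheme $Z\cap X_\gamma^T$ is the reduced point $\lambda_\bullet$.
\end{lemma}

\begin{proof}
At an $S$-point of this scheme, $c_g^m=0$ unless $\deg g=\bu_m$. In particular $\gamma_k(v)=v_k$, so associativity and induction give $v_k=x^{\bu_k}$. Hence $g(v)=v_m$, and so $c_g^m=1$, whenever $\deg g=\bu_m$. All coordinates are thus determined.
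\end{proof}

\subsection{Admissibility}
Let $\bu\in\Z_{\geq0}^n$ with $|\bu|\geq2$, and let $\mathbf a,\mathbf b,\mathbf c$ denote non-zero vectors in $\Z^n_{\geq0}$. Let $W_2(\bu)$ count the unordered pairs $\{\mathbf a,\mathbf c\}$ with $\mathbf a+\mathbf c=\bu$, allowing $\mathbf a=\mathbf c$. Let $W_3(\bu)$ count the data $(\{\mathbf a,\mathbf c\},\mathbf b)$ with $\mathbf a\neq\mathbf c$ and $\mathbf a+\mathbf b+\mathbf c=\bu$. Put
\[
\varepsilon(\bu)=W_3(\bu)-W_2(\bu)+1.
\]
The following count is a version of the one in \cite[\S5.3]{BM}.

\begin{lemma}\label{lem:admissible}
We have $\dim\cE_{\lambda_\bullet}^{\fix}=\dim(T_{\lambda_\bullet}X)^{\fix}$ if and only if $\lambda_\bullet$ is admissible.
\end{lemma}

\begin{proof}
The summands in any decomposition of $\bu_m$ lie in $\lambda_{r+1}$ and precede $\bu_m$. So the inequalities involving $w$ are automatic for coordinates of weight zero. For each $m\geq1$, every symbol of degree $\bu_m$ other than $\gamma_m$ gives one coordinate of weight zero on $X_\gamma$. There are no such symbols if $|\bu_m|=1$, and there are $W_2(\bu_m)-1$ otherwise. Counting in the same way for $\cE$, we find
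\[
\dim\cE_{\lambda_\bullet}^{\fix}-\dim(T_{\lambda_\bullet}X)^{\fix}=\sum_{\bu\in\lambda_{r+1},\ |\bu|\geq2}\varepsilon(\bu).
\]

Each term is non-negative. Indeed, fix a unit vector $\mathbf e\leq\bu$. Given a pair $\{\mathbf a,\mathbf c\}\neq\{\mathbf e,\bu-\mathbf e\}$ with sum $\bu$, label it so that $\mathbf e\leq\mathbf a$. Neither entry equals $\mathbf e$, so $(\{\mathbf e,\mathbf c\},\mathbf a-\mathbf e)$ is counted by $W_3(\bu)$. It determines $\mathbf c$ and hence the pair. Thus $W_3(\bu)\geq W_2(\bu)-1$.

An unordered decomposition of $\bu$ into three summands contributes $0$, $1$ or $3$ to $W_3(\bu)$, according as it has one, two or three distinct summands. Listing $\bu$ by its non-zero coordinates, we obtain
\[
\begin{array}{c|ccccc|cccc}
\bu&(2)&(1,1)&(3)&(2,1)&(4)&(1,1,1)&(3,1)&(2,2)&(5)\\ \hline
W_2&1&1&1&2&2&3&3&4&2\\
W_3&0&0&0&1&1&3&4&5&2\\
\varepsilon&0&0&0&0&0&1&2&2&1
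\end{array}
\]
If $\lambda_\bullet$ is admissible, only the first five types occur and the sum is zero. Otherwise $\lambda_{r+1}$, being closed under decreasing coordinates, contains one of the last four types, and the sum is positive.
\end{proof}

\subsection{The localization formula}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:chart} and Lemma~\ref{lem:reduced}, we can apply Lemma~\ref{lem:GP} to $Z\subset X$. By Lemma~\ref{lem:admissible} the sum runs over the admissible nested partitions. The two Euler classes are the products of the non-zero weights in Lemma~\ref{lem:weights}.
\end{proof}

\section{Iterated residue formula}\label{sec:residue}

In this section $d_0=1$. We first integrate down the tower of Proposition~\ref{prop:tower}, and then insert the Euler class of $\cE$.

\subsection{Integration over the tower}
For each $l$ define a rational function of $z_1,\dots,z_l$ by
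\[
R_l=\frac{\displaystyle\prod_{i<l}(z_i-z_l)}{\displaystyle\prod_a(s_a-z_l)\prod_{\substack{i\leq j\\ w(j)<w(l)}}(z_i+z_j-z_l)}.
\]

\begin{prop}\label{prop:integral}
For every polynomial $G\in\Z[\us][\uz]$,
\[
\int_{\widetilde Y}G(\eta_1,\dots,\eta_{d-1})=\Res_{\uz=\infty}G\,R_1\cdots R_{d-1}\,d\uz.
\]
\end{prop}

\begin{proof}
Let $H\in\Z[\us][z_1,\dots,z_l]$ and put $H'=\Res_{z_l=\infty}HR_l\,dz_l$. The denominator of $R_l$ has leading coefficient $\pm1$ in $z_l$, so $H'\in\Z[\us][z_1,\dots,z_{l-1}]$. By Proposition~\ref{prop:tower}, substituting $z_i=\eta_i$ for $i<l$ turns $R_l$ into $1/c_{\cK_l}(z_l)$. Lemma~\ref{lem:proj} now gives
\[
\int_{Y_{l+1}}H(\eta_1,\dots,\eta_l)=\int_{Y_l}H'(\eta_1,\dots,\eta_{l-1}),
\]
also when either space is empty. Apply this for $l=d-1,\dots,1$, starting from $H=G$. Since $R_1,\dots,R_{l-1}$ do not involve $z_l$, the result is the stated iterated residue.
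\end{proof}

\subsection{The residue formula}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put
\[
Q=\prod_{\mathsf A}(z_i+z_j+z_k-z_m),\qquad\Delta=\prod_{\substack{l<k\\ w(l)=w(k)}}(z_k-z_l).
\]
The bundle $\cE$ depends only on the flag $\cV_\bullet$ and the unit. By the splitting principle, we may compute its Euler class on $\widetilde Y$ as if $\cV_0=\oo\cdot1\oplus\bigoplus_l\cL_l$. Then $\cE$ is the sum over $\mathsf A$ of the line bundles $(\cL_i\otimes\cL_j\otimes\cL_k)^\vee\otimes\cL_m$. Hence $\rho^*e^T(\cE)=Q(\eta)$.

We pass from $Y$ to $\widetilde Y$ by the usual abelianization argument (compare \cite{Martin}). The relative tangent bundle of $\rho$ is filtered by the line bundles $\cL_k^\vee\otimes\cL_l$ with $l<k$ and $w(l)=w(k)$, so its Euler class is $\Delta(\eta)$. The class $\rho_*\Delta(\eta)$ has degree zero and can be computed on a fiber. It equals the Euler characteristic $d_1!\cdots d_r!$ of that fiber. Therefore
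\[
\int_{[Z_0]^{\vir}}P(\eta)=\int_YP(\eta)\,e^T(\cE)=\frac1{d_1!\cdots d_r!}\int_{\widetilde Y}(PQ\Delta)(\eta).
\]
Apply Proposition~\ref{prop:integral} to $G=PQ\Delta$. This gives the formula of the theorem, because
\[
\Delta\prod_{k<l}(z_k-z_l)=\frac{\prod_{k\neq l}(z_k-z_l)}{\prod_{w(l)<w(k)}(z_k-z_l)}.\qedhere
\]
\end{proof}

\begin{exmp}\label{ex:factor}
Let $n=2$ and $\ud=(1,2)$. Then $Y=Z_0$ is the reduced point $I_2=\fm^2$, where $\{\eta_1,\eta_2\}=\{s_1,s_2\}$. The set $\mathsf A$ consists of the four tuples $(1,j,2,m)$ with $j,m\in\{1,2\}$, so $Q=4z_1z_2(z_1+z_2)^2$. Directly from the definition,
\[
\int_{[Z_0]^{\vir}}1=e^T(\cE)=4s_1s_2(s_1+s_2)^2.
\]
On the other hand, summing over the finite poles gives
\[
\Res_{\uz=\infty}\frac{(z_1-z_2)(z_2-z_1)\,Q\,d\uz}{\prod_{a,l}(s_a-z_l)}=Q(s_1,s_2)+Q(s_2,s_1)=8s_1s_2(s_1+s_2)^2.
\]
The two differ by the factor $2!$ discussed in Remark~\ref{rem:factor}.
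\end{exmp}

\end{document}
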